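\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\title{A formula that fibers a hyperbolic 5-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Italiano, Martelli, and Migliorini that a finite-volume cusped hyperbolic 5-manifold can fiber over the circle. On each tile of their manifold we write a signed sum of four rational functions. A short computation with a skew-symmetric $4\times 4$ matrix shows that the resulting circle-valued map has no critical points, and a convolution turns it into a smooth fibration.
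\end{abstract}

\maketitle

\section*{Introduction}
Fibered hyperbolic 3-manifolds go back to J\o rgensen \cite{J}, and by the work of Agol and Wise \cite{A, W} they occur in every commensurability class. The first example of larger dimension was found in 2021 by Italiano, Martelli, and Migliorini \cite{IMM}. The purpose of this note is to prove their theorem with calculus and linear algebra.

Our conventions are those of \cite{IMM}. Hyperbolic manifolds are complete and have finite volume. A cusped one is diffeomorphic to the interior of a compact manifold $\bar M$, and it \emph{fibers} if there is a smooth bundle map $\bar M \to S^1$.

\begin{teo}[Italiano -- Martelli -- Migliorini] \label{main:teo}
Cusped hyperbolic 5-manifolds that fiber over the circle exist.
\end{teo}

We use the same manifold $M^5$ as \cite{IMM}. It is tiled by $2^8$ copies of a right-angled polytope $P^5$, which we place in the Klein model. Let $k_1,\ldots,k_4 \in \matR^4 \times\{0\}\subset \matR^5$ be the rows of the matrix
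$$K = \begin{pmatrix} 0&1&1&1\\ -1&0&-1&1\\ -1&1&0&-1\\ -1&-1&1&0\end{pmatrix}.$$
Given $c\in \matZ^4$, we define a map $f_c\colon M^5 \to \matR/2\matZ$ on each tile by
\begin{equation} \label{formula:eqn}
f_c(x) = \sum_{t=1}^4 \pm\, c_t\, \frac{2\,(k_t\cdot x + x_tx_5)}{1+(k_t\cdot x)^2-x_t^2-x_5^2}.
\end{equation}
The signs depend on the tile and are specified in Section \ref{map:subsection}. Theorem \ref{main:teo} follows from the case $c=(1,1,1,1)$ of the next statement.

\begin{teo} \label{formula:teo}
The map $f_c$ is homotopic to a fibration if and only if $c_1c_2c_3c_4\neq 0$.
\end{teo}

The idea is that $K$ multiplies all lengths by $\sqrt 3$, while a critical point of $f_c$ would give a vector that $K$ shortens. This argument, together with a variant for some codimension two faces, applies to all the tiles at once because it ignores the signs. Deep in the cusps the map is almost linear.

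We know of two earlier proofs of Theorem \ref{main:teo}, both surveyed by Stover \cite{S}. The original one \cite{IMM} applies Bestvina -- Brady theory \cite{BB} to a subdivision of a cubulation of $\bar M^5$. It checks that the ascending and descending links of three kinds of vertices collapse, and then appeals to the smoothing theory of piecewise-linear manifolds. Italiano and Migliorini later systematised this method \cite{IM}. The second proof, due to Martelli \cite{M}, builds the fiber as a branched cover of a flat 4-orbifold, compares two of its triangulations, and decomposes the mapping torus into ideal cross-polytopes. In dimension 7, Guo \cite{G} has recently obtained fibrations from Novikov homology and Farrell's fibering theorem.

The proof given here needs no auxiliary cell complex, no piecewise-linear topology, and no inspection of links or face pairings. The only substantial result that it quotes is Poincar\'e's theorem on reflection groups. Unlike \cite{IMM, M}, we describe neither the fiber nor the monodromy.

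The combinatorial setting is borrowed. The polytope appears in \cite{ALR, PV, RT} and the manifold in \cite{IMM8}. The partition of the facets into quartets and the rule for the signs were discovered in \cite{IMM}, building on Jankiewicz, Norin, and Wise \cite{JNW}. We prove all that we need about these objects. The smoothing step is a standard device, familiar from Grove and Shiohama \cite{GS}; see Kondo \cite{K} for a general version. Our contribution is the formula (\ref{formula:eqn}) and the study of its differential. The formula was suggested by the description of real moment-angle manifolds as intersections of quadrics, see \cite{P}.

\subsection*{Structure of the paper}
Section \ref{fibration:section} contains the whole proof of Theorems \ref{main:teo} and \ref{formula:teo}. In Section \ref{quotient:section} we observe that the formula descends to the Ratcliffe -- Tschantz manifold, as described in \cite{IMM}. Section \ref{further:section} lists two questions.

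\section{The fibration} \label{fibration:section}
We first define the manifold and the map. We then reduce Theorem \ref{formula:teo} to finding, at each point, a direction in which the map increases, and finally we find such directions. Dot products, lengths, and gradients in $\matR^5$ are Euclidean.

\subsection{The polytope $P^5$}
Identify $\matH^5$ with the open unit ball of $\matR^5$ through the Klein model. Let $\calN$ be the set of the 16 vectors in $\{\pm1\}^5$ whose coordinates have product 1. For $n\in \calN$ we set $\ell_n(x) = 1-n\cdot x$, and we define
$$P^5 = \{x\in \matH^5 : \ell_n(x)\geq 0 \text{ for all } n \in \calN\}, \qquad F_n = P^5\cap\{\ell_n=0\}.$$
The facet $F_n$ has unit Lorentzian normal $\frac 12(1,n)$, and the Lorentzian product of two such normals is $\frac 14(n\cdot n'-1)$. Distinct $n,n'\in\calN$ differ in two or four coordinates. In the first case $n\cdot n'=1$ and the hyperplanes are orthogonal. In the second case $n\cdot n'=-3$ and they are disjoint. So $P^5$ is right-angled.

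Suppose that $x\in\matR^5$ satisfies the 16 inequalities, and let $a_1\geq \cdots \geq a_5$ be the absolute values of its coordinates. Averaging the two inequalities that have three prescribed signs gives $a_1+a_2+a_3\leq 1$. Hence
$$|x|^2 \leq a_1^2+a_2^2+3a_3^2 \leq (a_1+a_2+a_3)^2-2a_1a_2\leq 1,$$
and $|x|=1$ exactly when $x=\pm e_i$. Thus $P^5$ has finite volume, and its ideal vertices are $\pm e_1,\ldots,\pm e_5$.

\subsection{The four quartets}
The matrix $K$ is skew-symmetric, and its rows are orthogonal of length $\sqrt 3$. For $t\in\{1,2,3,4\}$, the \emph{quartet} $\calN_t$ consists of the four vectors
$$n_t^{\alpha\beta} = \alpha\beta\, k_t+\alpha\, e_t+\beta\, e_5, \qquad \alpha,\beta=\pm1.$$
They belong to $\calN$ because the non-zero entries of $k_t$ have product 1. If $r\neq t$ then
$$n_r^{\alpha\beta}\cdot n_t^{\alpha'\beta} = \alpha\alpha'\beta(K_{rt}+K_{tr})+1=1,$$
so no vector lies in two quartets. Therefore the quartets partition $\calN$.

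The \emph{sign} of $n=n_t^{\alpha\beta}$ is $\sgn n=\alpha\beta$. We also speak of the quartet and the sign of the facet $F_n$. Two vectors of $\calN_t$ with the same sign differ exactly in the coordinates $t$ and $5$. Two with opposite signs differ in four coordinates, so \emph{in each quartet the positive facets are disjoint from the negative ones}.

A point $x\in P^5$ thus lies in at most two facets of a quartet. We call the quartet \emph{free}, \emph{simple}, or \emph{double} at $x$ according to whether this number is 0, 1, or 2.

\begin{lemma} \label{double:lemma}
At most one quartet is double at $x$.
\end{lemma}
\begin{proof}
Suppose that $x$ lies in the four facets given by $n,n'\in \calN_r$ and $m,m'\in\calN_t$, with $r\neq t$. Any two of these vectors have product 1, so $(n-n')\cdot(m-m')=0$. But this number is $(\pm2e_r\pm2e_5)\cdot(\pm2e_t\pm2e_5)=\pm4$.
\end{proof}

Let $Q_t^\pm$ be the product of the two functions $\ell_n$ with $n\in\calN_t$ and $\sgn n=\pm1$, that is $Q_t^\pm = (1\mp k_t\cdot x)^2-(x_t\pm x_5)^2$. On $P^5$ the functions $Q_t^+$ and $Q_t^-$ are non-negative and have no common zero. Therefore
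$$g_t = \frac{Q_t^--Q_t^+}{Q_t^-+Q_t^+}$$
is smooth in a neighbourhood of $P^5$ in $\matH^5$, and $g_t=\sgn n$ on $F_n$ for each $n\in \calN_t$. This is the fraction that appears in (\ref{formula:eqn}). Since $\nabla \ell_n=-n$, we have
\begin{equation} \label{gradient:eqn}
\nabla g_t = \frac{2}{(Q_t^-+Q_t^+)^2}\sum_{n\in\calN_t} (\sgn n) \Big(\prod_{n'\in\calN_t\setminus\{n\}}\ell_{n'}\Big)\, n.
\end{equation}
At a point $x\in P^5$ we read from this formula that:
\begin{itemize}
\item if $\calN_t$ is free, the coefficient of each $n\in\calN_t$ is non-zero and has sign $\sgn n$;
\item if $\calN_t$ is simple, $\nabla g_t$ is a non-zero multiple of the $n\in\calN_t$ with $x\in F_n$;
\item if $\calN_t$ is double, $\nabla g_t=0$.
\end{itemize}

\subsection{The manifold $M^5$ and the map $f_c$} \label{map:subsection}
By Poincar\'e's theorem (see \cite{V}), the reflections in the facets of a right-angled polytope generate a discrete group that has the polytope as a strict fundamental domain. Its defining relations say that the generators are involutions and that reflections in intersecting facets commute. The stabiliser of a point of the polytope is generated by the reflections in the facets that contain it.

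Give the facet with vector $n_t^{\alpha\beta}$ the \emph{colour} $(t,\beta)$, and index the coordinates of $\matZ_2^8$ by the eight colours. Sending each reflection to the basis vector of its colour defines a homomorphism onto $\matZ_2^8$. Two facets with the same colour are disjoint, so the kernel acts freely on $\matH^5$. The quotient by the kernel is a cusped hyperbolic manifold $M^5$. It is tiled by copies $P_v$ of $P^5$ with $v\in\matZ_2^8$, and crossing a facet changes the coordinate of $v$ indexed by its colour.

For $c\in\matZ^4$ we set $c_t(v) = (-1)^{v_{(t,1)}+v_{(t,-1)}}c_t$. These numbers obey a simple rule:
\begin{center}
\emph{Crossing a facet of the quartet $\calN_r$ negates $c_r(v)$ and preserves the other $c_t(v)$.}
\end{center}
We define $f_c\colon M^5\to \matR/2\matZ$ by
$$f_c = \sum_{t=1}^4 c_t(v)\, g_t \qquad \text{on } P_v.$$
On a facet of the quartet $\calN_r$ the summand $c_r(v)g_r$ is an integer, so it equals its opposite modulo 2. Hence $f_c$ is well defined and continuous.

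The rule has a second consequence, which we will use twice.

\begin{lemma} \label{match:lemma}
Let $\omega_1,\ldots,\omega_4$ be covectors at a point of a facet $F$ of the quartet $\calN_r$. Suppose that the reflection in $F$ negates $\omega_r$ and fixes the other three. Then $\sum_t c_t(v)\omega_t$ defines the same covector of $M^5$ in two tiles glued along $F$.
\end{lemma}
\begin{proof}
The identifications of the two tiles with $P^5$ differ locally by the reflection in $F$. The reflection and the rule each negate the $r$-th summand only, so their effects cancel.
\end{proof}

\subsection{Ascending vectors}
Let $M$ be a hyperbolic manifold tiled by finitely many polytopes, and let $f\colon M\to S^1$ be continuous, and smooth on each closed tile.

\begin{defn}
A vector $w\in T_pM$ is \emph{ascending} if $df(w)>0$ in each of the tiles around $p$.
\end{defn}

\begin{prop} \label{smooth:prop}
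Let $W\subset M$ be a compact smooth submanifold of codimension zero. Suppose that each $p\in W$ has an ascending vector, which is tangent to $\partial W$ if $p \in\partial W$. Then $f|_W$ is homotopic to a smooth fibration.
\end{prop}
\begin{proof}
A vector field that is ascending at $p$ is ascending near $p$, and the ascending vectors at a point form a convex set. A partition of unity therefore gives a smooth ascending vector field $X$ near $W$ that is tangent to $\partial W$. By compactness there is a $\delta>0$ such that $Xf\geq\delta$ almost everywhere in a neighbourhood of $W$.

Cover $W$ with finitely many coordinate balls $U_j$ in this neighbourhood. Pick smooth functions $\rho_j\geq0$ with compact support in $U_j$ and with sum 1 near $W$. On $U_j$ the map $f$ lifts to a locally Lipschitz real function $\phi_j$. Let $\phi_j^\varepsilon$ be its convolution with a non-negative mollifier $\eta_\varepsilon$ of radius $\varepsilon$. On the support of $\rho_j$ we have $\phi_j^\varepsilon-\phi_j=O(\varepsilon)$ and
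$$X\phi_j^\varepsilon(p) = \int (d\phi_j)_y\big(X(p)\big)\,\eta_\varepsilon(p-y)\,dy \geq \delta-O(\varepsilon),$$
because $d\phi_j$ is locally bounded and $X(p)-X(y)=O(\varepsilon)$. Set
$$f^\varepsilon = f+\sum_j\rho_j(\phi_j^\varepsilon-\phi_j).$$
This map is homotopic to $f$. If $\phi$ is a local lift of $f$ near a point of $W$, then $f^\varepsilon$ lifts to $\sum_j\rho_j(\phi_j^\varepsilon+\phi-\phi_j)$, and each $\phi-\phi_j$ is locally constant. So $f^\varepsilon$ is smooth on $W$, and since $\sum_j X\rho_j=0$ we get
$$Xf^\varepsilon = \sum_j\rho_j\,X\phi_j^\varepsilon+\sum_j(X\rho_j)(\phi_j^\varepsilon-\phi_j)\geq\delta-O(\varepsilon).$$
This is positive for small $\varepsilon$. The field $X/Xf^\varepsilon$ is tangent to $\partial W$, so its flow on $W$ is complete. The flow covers the rotations of $S^1$ and hence trivialises $f^\varepsilon$ over every arc.
\end{proof}

\subsection{Every point has an ascending vector}
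Besides the equality $|K\lambda|=\sqrt3\,|\lambda|$, we need one property of $K$.

\begin{lemma} \label{K:lemma}
Let $\lambda\in\matR^4$ and $\mu=K\lambda$. If $|\mu_t|\leq|\lambda_t|$ for all $t\neq r$, then $|\mu_r| = \sum_{t\neq r}|\lambda_t|$.
\end{lemma}
\begin{proof}
On the quaternions, $K$ is the right multiplication by $-(\mathbf i+\mathbf j+\mathbf k)$. It commutes with the left multiplications by $\mathbf i,\mathbf j,\mathbf k$, which permute the coordinates transitively up to sign. So we may assume that $r=1$. Since $K$ also commutes with $-1$ and with the cyclic permutations of the last three coordinates, we may assume that $\lambda_2,\lambda_3\geq0$. Now
$$\lambda_2+\lambda_3-2\lambda_4=\mu_3-\mu_2\leq\lambda_2+\lambda_3$$
gives $\lambda_4\geq0$, and $\mu_1=\lambda_2+\lambda_3+\lambda_4$ is as claimed.
\end{proof}

The following is the main step.

\begin{prop} \label{inside:prop}
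If no $c_t$ vanishes, $f_c$ has an ascending vector at each $p\in M^5$.
\end{prop}
\begin{proof}
Let $p$ be the copy of $x\in P^5$ in the tile $P_v$.

\emph{Suppose first that no quartet is free at $x$.} Each $dg_t$ is then either zero or conormal to the only facet of its quartet that contains $x$. The facets containing $x$ are mutually orthogonal, so Lemma \ref{match:lemma} applies to each of them with $\omega_t=dg_t$. Hence all the tiles around $p$ give the same differential $df_c$ at $p$. By Lemma \ref{double:lemma} at least three quartets are simple. Their covectors $dg_t$ are non-zero and mutually orthogonal, so $df_c\neq0$ and an ascending vector exists.

\emph{Suppose now that some quartet is free at $x$.} We claim that $\sum_t c_t(v)\nabla g_t$ is not in the span of the vectors $n$ with $x\in F_n$. Granting this, there is a $w\in\matR^5$ with $n\cdot w=0$ for all these $n$ and $df_c(w)>0$ in $P_v$. A short segment through $x$ in the direction $w$ stays in all the facets that contain $x$, so it is shared by all the tiles around $p$. Therefore $w$ is ascending.

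If the claim fails, (\ref{gradient:eqn}) yields a relation
\begin{equation} \label{relation:eqn}
\sum_{t,\alpha,\beta} m_t^{\alpha\beta}\,n_t^{\alpha\beta}=0
\end{equation}
of the following kind. In a free quartet the four numbers $\alpha\beta\,m_t^{\alpha\beta}$ are non-zero and have the same sign, that of $c_t(v)$. In the other quartets only the facets that contain $x$ may have a non-zero coefficient. Set
$$\lambda_t=\sum_{\alpha,\beta}\alpha\beta\,m_t^{\alpha\beta},\qquad
\mu_t=\sum_{\alpha,\beta}\alpha\,m_t^{\alpha\beta},\qquad
\nu_t=\sum_{\alpha,\beta}\beta\,m_t^{\alpha\beta}.$$
Then (\ref{relation:eqn}) reads $\sum_t(\lambda_tk_t+\mu_te_t+\nu_te_5)=0$. As $K$ is skew-symmetric, this means
$$\mu=K\lambda,\qquad \nu_1+\nu_2+\nu_3+\nu_4=0.$$
Moreover:
\begin{itemize}
\item if $\calN_t$ is free then $|\mu_t|,|\nu_t|<|\lambda_t|$, since the terms of $\lambda_t$ all have the same sign, while $\mu_t$ and $\nu_t$ have terms of both signs;
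\item if $\calN_t$ is simple then $|\mu_t|=|\nu_t|=|\lambda_t|$, since each sum has one term;
\item if $\calN_t$ is double then $|\mu_t|=|\nu_t|$, since $\alpha\beta$ is the same for the two facets.
\end{itemize}
If no quartet is double we get $|K\lambda|=|\mu|<|\lambda|$, which is absurd. Otherwise exactly one quartet $\calN_r$ is double, by Lemma \ref{double:lemma}. One of the other three is free, so
$$|\mu_r|=|\nu_r|\leq\sum_{t\neq r}|\nu_t|<\sum_{t\neq r}|\lambda_t|.$$
This contradicts Lemma \ref{K:lemma}.
\end{proof}

\subsection{The cusps}
Let $q=\pm e_i$ be an ideal vertex. The standard isometry from the half-space model $q^\perp\times(0,\infty)$ to the Klein model that sends $\infty$ to $q$ is
$$(\xi,h)\longmapsto \frac{2\xi+(T-1)q}{T+1},\qquad T=|\xi|^2+h^2.$$
In these coordinates
\begin{equation} \label{cusp:eqn}
\frac{T+1}2\,\ell_n=\begin{cases}1-n\cdot\xi&\text{if } n\cdot q=1,\\ T-n\cdot\xi&\text{if } n\cdot q=-1.\end{cases}
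\end{equation}
The eight facets with $n\cdot q=1$ are vertical. Their vectors $n-q\in q^\perp$ have length 2 and mutual products $n\cdot n'-1\in\{0,-4\}$, so the inequalities $n\cdot\xi\leq1$ define a 4-cube $C\subset q^\perp$. For large $h$, the horosphere of height $h$ meets $P^5$ in $C\times\{h\}$.

Remove from every tile the part above height $h$ at each of the ten ideal vertices. What remains is a compact manifold $\bar M_h\subset M^5$ whose interior is diffeomorphic to $M^5$. Its boundary consists of flat cusp sections tiled by copies of $C$.

\begin{prop} \label{cusp:prop}
If no $c_t$ vanishes and $h$ is large, then at each point of $\partial\bar M_h$ the map $f_c$ has an ascending vector tangent to $\partial \bar M_h$.
\end{prop}
\begin{proof}
Fix $q=\pm e_i$. The $i$-th coordinate of $n_t^{\alpha\beta}$ is $\alpha$ if $i=t$, it is $\beta$ if $i=5$, and it is $K_{ti}\alpha\beta$ otherwise. So each quartet has two vertical facets. If $i\notin\{t,5\}$ they have the same sign. If $i\in\{t,5\}$ they have opposite signs, so they are disjoint and give opposite facets of $C$. In the latter case we call $n_t$ the vector of the positive one, so that their expressions in (\ref{cusp:eqn}) are $1\mp n_t\cdot\xi$.

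The factor $(T+1)/2$ cancels in $g_t$, and $(T-n\cdot\xi)/h^2\to1$ in $C^1$ on the cube as $h\to\infty$. Therefore, again in $C^1$ on the cube,
\begin{equation} \label{limit:eqn}
\lim_{h\to\infty} g_t(\xi,h)=\begin{cases}\pm1&\text{if } i\notin\{t,5\},\\[2pt]
\dfrac{(1+n_t\cdot\xi)-(1-n_t\cdot\xi)}{(1+n_t\cdot\xi)+(1-n_t\cdot\xi)}=n_t\cdot\xi&\text{if } i\in\{t,5\}.\end{cases}
\end{equation}
Let $\omega_t$ be the differential of this limit. It is a constant 1-form, either zero or conormal to two opposite facets of $C$ that both belong to the quartet $\calN_t$. By Lemma \ref{match:lemma}, the forms $\sum_tc_t(v)\omega_t$ glue to a parallel 1-form $\omega$ on the cusp sections above $q$. At least one $\omega_t$ is non-zero, and the non-zero ones are mutually orthogonal, so $\omega$ vanishes nowhere.

Let $Y$ be the vector field dual to $\omega$ in the Euclidean metric of the cubes. On each cube $df_c(Y)$ tends uniformly to $|\omega|^2>0$. Hence $Y$ is ascending for large $h$.
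\end{proof}

\begin{proof}[Proof of Theorems \ref{main:teo} and \ref{formula:teo}]
If no $c_t$ vanishes, Propositions \ref{inside:prop} and \ref{cusp:prop} allow us to apply Proposition \ref{smooth:prop} to $W=\bar M_h$ with $h$ large. So $f_c$ is homotopic to a smooth fibration of $\bar M_h$. This proves Theorem \ref{main:teo}. (If connected fibers are wanted, lift the fibration to the appropriate finite cover of the circle.)

Conversely, suppose that $c_t=0$. By (\ref{limit:eqn}), on a cusp section above $e_t$ the map $f_c$ tends uniformly to a constant, so it is null-homotopic there. A fibration restricts to a submersion on each boundary component, and a submersion from a closed manifold to $S^1$ is never null-homotopic.
\end{proof}

\section{The smaller example} \label{quotient:section}
In \cite[Section 2.2]{IMM} the manifold $N^5$ of Ratcliffe and Tschantz \cite{RT} is identified, by computer, with a quotient $\tilde M^5/\Gamma_0$. We do not reprove this description, and we use it in this section only.

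In our notation it reads as follows, for a suitable $c\in\{\pm1\}^4$. The manifold $\tilde M^5$ is an infinite cyclic cover of $M^5$ whose tiles $P_{v,l}$ carry a level $l\in\matZ$. Leaving $P_{v,l}$ through $F_n$, with $n\in\calN_t$, adds $c_t(v)\sgn n$ to the level. The group $\Gamma_0$ acts freely by isometries, with two orbits of tiles. Each of its elements shifts all the levels by the same integer, and maps tiles to tiles by signed permutations of the coordinates that permute the quartets.

\begin{cor}[\cite{IMM}]
The manifold $N^5$ fibers over the circle.
\end{cor}
\begin{proof}
The function $\tilde f$ that equals $2l+\sum_tc_t(v)g_t$ on $P_{v,l}$ is continuous on $\tilde M^5$ and lifts $f_c$. The summand $c_t(v)g_t$ is determined by the quartet and by which two of its facets lead to a higher level. So each element of $\Gamma_0$ permutes the summands, and changes $\tilde f$ by an even integer. Thus $\tilde f$ descends to a map $N^5\to\matR/2\matZ$ that is locally a copy of $f_c$. The truncation at height $h$ descends too. The conclusions of Propositions \ref{inside:prop} and \ref{cusp:prop} are local, so they hold in $N^5$, and Proposition \ref{smooth:prop} applies.
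\end{proof}

\section{Further research} \label{further:section}
A function like $g_t$ can be attached to any two families of facets of a polytope, provided that no facet of the first meets a facet of the second. Proposition \ref{smooth:prop} holds in every dimension.

\begin{quest}
Can the fibered 7-manifolds of Guo \cite{G} be fibered by a formula similar to (\ref{formula:eqn})?
\end{quest}

The monodromy of our fibration is the first return map of the vector field $X$, which we built with a partition of unity.

\begin{quest}
Is there a natural ascending vector field on $N^5$ from which one can recover the pseudo-Anosov homeomorphism of \cite{M}?
\end{quest}

\end{document}
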